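\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\newtheorem{lettercor}[letterthm]{Corollary}

\newcommand{\CA}{\mathcal A}
\newcommand{\CQ}{\mathcal Q}
\newcommand{\CU}{\mathcal U}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\re}{\operatorname{Re}}

\title[A doubling argument for the bicentralizer conjecture]{A doubling argument for the weak Dixmier property and Connes' bicentralizer conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of Zhou's theorem that $M\subset c(P)$ has the weak Dixmier property whenever $M\subset P$ is an inclusion with expectation of countably decomposable von Neumann algebras. By results of Haagerup and Marrakchi, this theorem implies Connes' bicentralizer conjecture and its relative version. Like Zhou, we study the fixed points in the core of a symmetric inner ucp map. We replace the recurrence argument on the noncommutative $L^2$-space of the core by two short Hilbert space inequalities, one of which says that squaring the map at most doubles its modular variance. The proof uses no weights, no trace on the core, no measurable operators, no hyperstates, and no reduction to separable preduals.
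\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The bicentralizer conjecture as an averaging problem}

A basic way to produce an operator commuting with a von Neumann algebra is to average over its unitary group. For an inclusion of von Neumann algebras $M\subset\CA$ and $x\in\CA$, put
$$K_x=\overline{\operatorname{conv}}^{\,w}\{u^*xu\mid u\in\CU(M)\}.$$
The inclusion has the \textbf{weak Dixmier property} if $K_x$ meets $M'\cap\CA$ for all $x\in\CA$. When $\CU(M)$ preserves a normal faithful state on $\CA$, it is enough to take the element of $K_x$ of least $L^2$-norm. No such state exists when $M$ is infinite. Marrakchi \cite{Mar19} showed that the property still holds for inclusions with a normal faithful conditional expectation, but the inclusion of a type $\mathrm{III}$ algebra $M$ in its \textbf{continuous core} $c(M)$ is not of this kind.

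This last inclusion governs the bicentralizer problem. Given a normal faithful state $\phi$ on $M$, the \textbf{relative bicentralizer} $\mathrm B(M\subset\CA,\phi)$ is the set of $x\in\CA$ for which $xa_n-a_nx\to0$ strongly whenever $(a_n)\subset M$ is bounded and $\|a_n\phi-\phi a_n\|\to0$. One writes $\mathrm B(M,\phi)$ when $\CA=M$. Connes \cite{Con85} conjectured that $\mathrm B(M,\phi)=\C1$ for type $\mathrm{III}_1$ factors. Haagerup \cite{Haa87} translated the conjecture into a weak Dixmier property and proved it in the amenable case. Marrakchi \cite{Mar25} extended both the conjecture and the translation to inclusions.

Houdayer--Marrakchi \cite{HM26} proved Connes' conjecture using the bicentralizer flow and a resonance phenomenon. The relative conjecture was then proved by OpenAI \cite{OAI26}, for separable preduals and again through the bicentralizer flow, and independently by Zhou \cite{Zho26}, who established the averaging property directly. The purpose of this paper is to give a simpler proof of the main theorem of \cite{Zho26}.

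\begin{letterthm}[\cite{Zho26}]\label{thm:main}
Let $P$ be a countably decomposable von Neumann algebra and let $M\subset P$ be the range of a normal faithful conditional expectation $E$. Then the inclusion $M\subset c(P)$ has the weak Dixmier property.
\end{letterthm}

As in \cite{Zho26}, the two conjectures follow from the translations just mentioned.

\begin{lettercor}[Connes' bicentralizer conjecture \cite{HM26}]\label{cor:connes}
Every normal faithful state $\phi$ on a type $\mathrm{III}_1$ factor $M$ with separable predual satisfies $\mathrm B(M,\phi)=\C1$.
\end{lettercor}

\begin{lettercor}[The relative bicentralizer conjecture \cite{OAI26,Zho26}]\label{cor:relative}
For $M\subset P$ as in Theorem~\ref{thm:main} and every normal faithful state $\phi$ on $M$,
$$\mathrm B(M\subset c(P),\phi)=\{\phi^{it}\mid t\in\R\}''\vee(M'\cap c(P)),$$
where the $\phi^{it}\in c(M)\subset c(P)$ are the canonical unitaries implementing $\sigma^\phi$.
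\end{lettercor}

\subsection{Fixed points of symmetric inner ucp maps}

Let $\xi$ and $J$ be the cyclic vector and the modular conjugation of $\phi$. A \textbf{column} is a finite family $y=(y_k)$ in $M$ with $\sum_ky_k^*y_k=1$. It defines the normal ucp map $\CQ_y(x)=\sum_ky_k^*xy_k$ on $c(P)$. We call $y$ \textbf{symmetric} if $J$ permutes the family $(y_k\xi)$. The heart of Theorem~\ref{thm:main} is the following counterpart of \cite[Proposition~5.6]{Zho26}.

\begin{letterthm}[Theorem~\ref{thm:fixed}]\label{thm:intro-fixed}
If $y$ is a symmetric column, then every fixed point of $\CQ_y$ in $c(P)$ commutes with all the $y_k$.
\end{letterthm}

Theorem~\ref{thm:main} follows by compactness, because there are many symmetric columns (Lemma~\ref{lem:exist}) and $K_x$ contains a full orbit under the maps $\CQ_y$ (Proposition~\ref{prop:orbit}).

\subsection{Proof strategy for Theorem~\ref{thm:intro-fixed}}

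Let $\CQ=\CQ_y$ and let $a$ be a contraction fixed by $\CQ$. We must show that the positive element $d=\CQ(a^*a)-a^*a$ vanishes. We evaluate the identity
$$\sum_{j=0}^{n-1}\CQ^j(d)=\CQ^n(a^*a)-a^*a$$
on the step functions $\eta_N=N1_{[0,1/N]}\otimes\xi$ in the defining representation of the crossed product. As $N\to\infty$, the left side becomes at least $n\langle d\eta_1,\eta_1\rangle$. By the triangle inequality, the right side is at most twice the square root of a quantity that we call the modular variance of $\CQ^n$. For symmetric columns, squaring at most doubles this variance. The right side is therefore $O(\sqrt n)$ along powers of $2$, uniformly in $N$, and this forces $d=0$.

\subsection*{Relation to earlier work}

The plan of proving Theorem~\ref{thm:main} through the fixed points of a symmetric inner ucp map is due to Zhou \cite{Zho26}, as is the use of the telescoping identity above. Lemma~\ref{lem:exist} is a finite version of \cite[Example~3.9]{Zho26}, and the finiteness of the variance is obtained as in \cite[Lemma~5.5]{Zho26}. Proposition~\ref{prop:orbit} is a variant of \cite[Theorem~4.1]{Zho26}, whose idea goes back to Haagerup \cite{Haa85}. We use the Russo--Dye theorem there in place of unitary block matrices.

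What is new is the proof of Theorem~\ref{thm:intro-fixed}. The argument in \cite[Lemmas~2.1, 2.2 and 5.3--5.5]{Zho26} first cuts $d$ down to an element of finite dual weight. It then constructs a self-adjoint contraction on $L^2(c(P),\tau)$ from products of $\tau$-measurable operators, and estimates its Dirichlet form by the Plancherel formula for the dual weight. None of these steps is needed here. Moreover, finite columns make the reduction to separable preduals unnecessary.

Two classical ideas lie behind our argument, although neither result is used. Lemma~\ref{lem:doubling} is a modular analogue of the fact that a stationary reversible Markov chain moves at most diffusively in a Hilbert space (Markov type $2$, see Ball \cite{Bal92}). The principle that sublinear displacement on the line forces recurrence is familiar from Atkinson's theorem \cite{Atk76}.

\section{Preliminaries}

\subsection{Modular theory}\label{sec:modular}

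Our general reference is \cite{Tak03}. From now on, $M\subset P$ and $E$ are as in Theorem~\ref{thm:main}, $\phi$ is a normal faithful state on $M$, and $\rho=\phi\circ E$. Let $L^2(P)$ be the GNS space of $\rho$, with cyclic vector $\xi$, modular conjugation $J$, modular operator $\Delta$ and modular group $\sigma_t=\operatorname{Ad}\Delta^{it}$. Recall that $JPJ=P'$, that $J$ and $\Delta^{it}$ commute and fix $\xi$, and that
\begin{equation}\label{eq:tomita}
Jx\xi=\Delta^{1/2}x^*\xi\qquad(x\in P).
\end{equation}
In particular,
\begin{equation}\label{eq:positive}
\langle xJxJ\xi,\xi\rangle=\langle\Delta^{1/2}x^*\xi,x^*\xi\rangle\geq0\qquad(x\in P).
\end{equation}
We also use the following standard facts.
\begin{itemize}
\item[(a)] The operators $J$ and $\Delta^{it}$ leave $L^2(M)=\overline{M\xi}$ invariant, and their restrictions are the corresponding operators for $\phi$. In particular, $\sigma_t|_M=\sigma_t^\phi$ \cite{Tak72}.
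\item[(b)] The entire analytic elements of $M$ are weakly dense in $M$, and each such element $x$ satisfies $\sigma_{-i/2}(x)\xi=\Delta^{1/2}x\xi$.
\item[(c)] Every normal positive functional on $M$ is the vector functional of some $\zeta\in L^2(M)$ with $J\zeta=\zeta$ \cite[Lemma~2.10]{Haa75}. Conjugating by $J$ gives the same statement for the commutant of $M$ on $L^2(M)$.
\end{itemize}

\subsection{The continuous core}

The core $\CA=c(P)=P\rtimes_\sigma\R$ is the von Neumann algebra on $L^2(\R)\otimes L^2(P)=L^2(\R,L^2(P))$ generated by the operators
$$(x\eta)(t)=\sigma_{-t}(x)\eta(t),\qquad(\lambda_s\eta)(t)=\eta(t-s)\qquad(x\in P,\ s\in\R).$$
Up to an isomorphism fixing $P$, it does not depend on the state, so we are free to choose $\phi$. It is immediate from these formulas that $\CA$ commutes with the operators
$$(x'\eta)(t)=x'\eta(t),\qquad(R_s\eta)(t)=\Delta^{-is}\eta(t-s)\qquad(x'\in JPJ,\ s\in\R).$$
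For each integer $N\geq1$, define
$$\eta_N=N1_{[0,1/N]}\otimes\xi,\qquad\omega_N(x)=\langle x\eta_N,\eta_N\rangle\quad(x\in\CA).$$
Note that $\omega_N(1)=N$.

\begin{lemma}\label{lem:step}
The state $\omega_1$ is faithful, and $\omega_1\leq\omega_N$ for all $N\geq1$.
\end{lemma}

\begin{proof}
If $x\in\CA$ annihilates $\eta_1$, then it annihilates all the vectors $x'R_s\eta_1=1_{[s,s+1]}\otimes x'\xi$. These span a dense subspace, since $JPJ\xi$ is dense and the Fourier transform of $1_{[0,1]}$ is nonzero almost everywhere. Hence $x=0$, and $\omega_1$ is faithful. Next, $\eta_1=\frac1N\sum_{j=0}^{N-1}R_{j/N}\eta_N$, and the $R_s$ are unitaries commuting with $\CA$. Hence $\|x\eta_1\|\leq\|x\eta_N\|$ for every $x\in\CA$.
\end{proof}

\section{Symmetric inner ucp maps}

In this section, we construct symmetric columns and prove the doubling inequality.

\begin{definition}
A \textbf{column} is a finite family $y=(y_k)_{k\in I}$ in $M$ with $\sum_ky_k^*y_k=1$. Its ucp map $\CQ_y:\CA\to\CA$ and its \textbf{modular variance} $v(y)$ are
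$$\CQ_y(x)=\sum_ky_k^*xy_k,\qquad v(y)=\sup_{t\neq0}\frac1{t^2}\sum_k\|(\Delta^{it}-1)y_k\xi\|^2.$$
The column is \textbf{symmetric} if $I$ has an involution $k\mapsto\bar k$ such that $Jy_k\xi=y_{\bar k}\xi$ for all $k$.
\end{definition}

The products $y_{k_1}\cdots y_{k_n}$ form a column $y^n$ indexed by $I^n$, and $\CQ_{y^n}=\CQ_y^n$.

\begin{lemma}[cf.\ {\cite[Example~3.9]{Zho26}}]\label{lem:exist}
Let $F\subset M$ be a finite set of entire analytic elements. Then there is a symmetric column containing a nonzero multiple of each element of $F$.
\end{lemma}

\begin{proof}
For $x\in F$, put $\tilde x=\sigma_{-i/2}(x^*)$, so that $\tilde x\xi=Jx\xi$ by (b) and \eqref{eq:tomita}. After multiplying $F$ by a small positive number, we have
$$b:=1-\sum_{x\in F}(x^*x+\tilde x^*\tilde x)\geq0.$$
We work on $L^2(M)$, where $M'=JMJ$. By (c), there is a vector $\zeta=J\zeta$ such that $\langle x'\zeta,\zeta\rangle=\langle x'b^{1/2}\xi,b^{1/2}\xi\rangle$ for all $x'\in M'$. Thus $\|x'\zeta\|=\|b^{1/2}x'\xi\|$. It follows that $x'\xi\mapsto x'\zeta$ extends to a bounded operator $y_0$ with $y_0^*y_0=b$. This operator commutes with $M'$, so $y_0\in M$, and $y_0\xi=\zeta$ is fixed by $J$. The elements $x$ and $\tilde x$ for $x\in F$, together with $y_0$, form the required column.
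\end{proof}

\begin{lemma}[Doubling inequality]\label{lem:doubling}
If $y$ is a symmetric column, then so is $y^2$, and
$$v(y^2)\leq2v(y)<\infty.$$
\end{lemma}

\begin{proof}
The column $y^2$ is symmetric because
$$Jy_jy_k\xi=(Jy_jJ)y_{\bar k}\xi=y_{\bar k}(Jy_jJ)\xi=y_{\bar k}y_{\bar j}\xi.$$
By \eqref{eq:tomita}, the vector $y_k\xi=\Delta^{1/2}y_{\bar k}^*\xi$ lies in the domains of both $\Delta^{1/2}$ and $\Delta^{-1/2}$. Since $|r^{it}-1|^2\leq t^2(\log r)^2\leq t^2(r+r^{-1})$ for $r>0$, we have $v(y)<\infty$.

Fix $t\in\R$, and put $m=\sum_ky_k^*\sigma_t(y_k)$ and $m_2=\sum_ky_k^*m\,\sigma_t(y_k)$. Expanding the squares gives
\begin{equation}\label{eq:variances}
\begin{aligned}
\sum_k\|(\Delta^{it}-1)y_k\xi\|^2&=2-2\re\phi(m),\\
\sum_{j,k}\|(\Delta^{it}-1)y_jy_k\xi\|^2&=2-2\re\phi(m_2).
\end{aligned}
\end{equation}
By symmetry, $y_k\xi=Jy_{\bar k}J\xi$ and $\sigma_t(y_k)\xi=J\sigma_t(y_{\bar k})J\xi$. As $m$ commutes with $JMJ$, we obtain
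$$\phi(m_2)=\sum_k\langle mJ\sigma_t(y_{\bar k})J\xi,Jy_{\bar k}J\xi\rangle=\langle mJmJ\xi,\xi\rangle.$$
Therefore \eqref{eq:positive}, applied to $x=1-m$, reads $1-2\re\phi(m)+\phi(m_2)\geq0$. Equivalently,
$$1-\phi(m_2)\leq2\bigl(1-\re\phi(m)\bigr).$$
In view of \eqref{eq:variances}, this proves $v(y^2)\leq2v(y)$.
\end{proof}

\section{From inner ucp maps to unitary averages}

In this section, we relate the maps $\CQ_y$ to the set $K_x$, for a fixed $x\in\CA$. This set is convex, weakly compact and invariant under conjugation by $\CU(M)$. We use the Russo--Dye theorem \cite{RD66}: the closed unit ball of a unital C$^*$-algebra is the norm-closed convex hull of its unitaries.

\begin{lemma}\label{lem:isometry}
If $b\in K_x$ and $w\in M$ is an isometry, then $w^*bw\in K_x$.
\end{lemma}

\begin{proof}
Given $\varepsilon>0$, choose a convex combination $w_0=\sum_jt_ju_j$ of unitaries of $M$ with $\|w-w_0\|\leq\varepsilon$. Then
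$$\sum_jt_j(u_j-w)^*(u_j-w)=2\re\bigl(w^*(w-w_0)\bigr)\leq2\varepsilon.$$
For every unit vector $\eta$, the Cauchy--Schwarz inequality now gives
$$\Bigl|\sum_jt_j\langle bu_j\eta,u_j\eta\rangle-\langle bw\eta,w\eta\rangle\Bigr|\leq2\|b\|\sum_jt_j\|(u_j-w)\eta\|\leq2\|b\|\sqrt{2\varepsilon}.$$
So the elements $\sum_jt_ju_j^*bu_j$ of $K_x$ converge to $w^*bw$ as $\varepsilon\to0$.
\end{proof}

Let $z$ be the central projection of $M$ such that $Mz$ is finite and $M(1-z)$ is properly infinite. Either summand may be zero.

\begin{proposition}[cf.\ {\cite[Theorem~4.1]{Zho26}}]\label{prop:orbit}
Assume that $\phi$ is tracial on $Mz$. Then there is $x_0\in\CA$ such that $\CQ_y(x_0)\in K_x$ for every column $y$.
\end{proposition}

\begin{proof}
Let $u$ be a unitary of $Mz\oplus\C(1-z)$. It lies in the centralizer of $\phi$, so it is fixed by $\sigma$, and $u\eta_1=Ju^*J\eta_1$ by \eqref{eq:tomita}. Hence conjugation by $u$ preserves the pre-Hilbert norm $b\mapsto\|b\eta_1\|$ on $\CA$. The unique element $b_0\in K_x$ minimizing this norm therefore commutes with $Mz$.

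Choose $s_1,s_2,\ldots\in M(1-z)$ with $s_j^*s_k=\delta_{jk}(1-z)$. The finite-dimensional $*$-algebras $D_n=\C1+\operatorname{span}\{s_js_k^*\mid j,k\leq n\}$ increase with $n$ and commute with $Mz$. Let $b\in K_x$ be a weak cluster point of the Haar averages $\int_{\CU(D_n)}u^*b_0u\,du$. Then $b$ commutes with $Mz$ and with every $s_js_k^*$. In particular, $zb$ commutes with $M$, and
$$s_j^*bs_k=s_1^*(s_1s_j^*)bs_k=s_1^*bs_1s_j^*s_k=\delta_{jk}s_1^*bs_1.$$

Put $x_0=zb+s_1^*bs_1$. For a column $y=(y_1,\ldots,y_n)$, the element $w=z+\sum_ks_ky_k$ is an isometry of $M$, and
$$w^*bw=zb+\sum_ky_k^*(s_1^*bs_1)y_k=\CQ_y(x_0).$$
This element lies in $K_x$ by Lemma~\ref{lem:isometry}.
\end{proof}

\section{The relative bicentralizer conjecture}

In this section, we prove Theorems~\ref{thm:intro-fixed} and~\ref{thm:main}. We first show that the modular variance controls how far $\CQ_y$ moves the functionals $\omega_N$.

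\begin{lemma}\label{lem:move}
Let $y$ be a symmetric column, let $N\geq1$, and let $x\in\CA$ with $0\leq x\leq1$. Then
\begin{equation}\label{eq:root}
\bigl|\omega_N(\CQ_y(x))^{1/2}-\omega_N(x)^{1/2}\bigr|\leq\sqrt{v(y)/N},
\end{equation}
and consequently
\begin{equation}\label{eq:flux}
\bigl|\omega_N(\CQ_y(x))-\omega_N(x)\bigr|\leq2\sqrt{v(y)}.
\end{equation}
\end{lemma}

\begin{proof}
The operators $y_k'=Jy_{\bar k}J$ commute with $\CA$ and satisfy $\sum_k(y_k')^*y_k'=1$. Hence
$$\omega_N(\CQ_y(x))=\sum_k\|x^{1/2}y_k\eta_N\|^2,\qquad\omega_N(x)=\sum_k\|x^{1/2}y_k'\eta_N\|^2.$$
We have $\sigma_{-t}(y_k)\xi=\Delta^{-it}y_k\xi$ and $y_k'\xi=y_k\xi$. By the triangle inequality in the direct sum over $k$, the square of the left side of \eqref{eq:root} is at most
$$\sum_k\|y_k\eta_N-y_k'\eta_N\|^2=N^2\int_0^{1/N}\sum_k\|(\Delta^{-it}-1)y_k\xi\|^2\,dt\leq\frac{v(y)}{N}.$$
To obtain \eqref{eq:flux}, multiply \eqref{eq:root} by $\omega_N(\CQ_y(x))^{1/2}+\omega_N(x)^{1/2}\leq2\sqrt N$.
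\end{proof}

\begin{theorem}[Theorem~\ref{thm:intro-fixed}]\label{thm:fixed}
Let $y$ be a symmetric column and let $a\in\CA$ satisfy $\CQ_y(a)=a$. Then $[a,y_k]=0$ for all $k$.
\end{theorem}

\begin{proof}
Write $\CQ=\CQ_y$ and $v=v(y)$, and assume that $\|a\|\leq1$. Since $\CQ$ fixes $a$ and $a^*$,
$$d:=\sum_k[a,y_k]^*[a,y_k]=\CQ(a^*a)-\CQ(a^*)a-a^*\CQ(a)+a^*a=\CQ(a^*a)-a^*a.$$
In particular, $0\leq d\leq1$.

Fix a power $n$ of $2$. By Lemma~\ref{lem:doubling}, the column $y^n$ is symmetric and $v(y^n)\leq nv<\infty$. Applying \eqref{eq:flux} to $y^n$, we get
\begin{equation}\label{eq:upper}
\sum_{j=0}^{n-1}\omega_N(\CQ^j(d))=\omega_N(\CQ^n(a^*a))-\omega_N(a^*a)\leq2\sqrt{nv}\qquad(N\geq1).
\end{equation}
On the other hand, $j$ applications of \eqref{eq:root}, followed by Lemma~\ref{lem:step}, give
$$\omega_N(\CQ^j(d))^{1/2}\geq\omega_N(d)^{1/2}-j\sqrt{v/N}\geq\omega_1(d)^{1/2}-j\sqrt{v/N}.$$
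Thus $\liminf_N\omega_N(\CQ^j(d))\geq\omega_1(d)$ for each $j$. Letting $N\to\infty$ in \eqref{eq:upper}, we obtain
$$n\,\omega_1(d)\leq2\sqrt{nv}.$$
Since $n$ can be arbitrarily large, $\omega_1(d)=0$. By Lemma~\ref{lem:step}, $d=0$, so every $[a,y_k]$ vanishes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The algebra $Mz$ is finite and countably decomposable, so we may choose $\phi$ to be tracial on $Mz$. Let $x\in\CA$, and take $x_0$ from Proposition~\ref{prop:orbit}.

Given a finite set $F\subset M$ of entire analytic elements, let $y$ be the symmetric column provided by Lemma~\ref{lem:exist}. Since $\CQ_y^j=\CQ_{y^j}$, the means $a_n=\frac1n\sum_{j=1}^n\CQ_y^j(x_0)$ lie in $K_x$. They satisfy $\|\CQ_y(a_n)-a_n\|\leq2\|x_0\|/n$, so any weak cluster point of $(a_n)$ is fixed by $\CQ_y$. By Theorem~\ref{thm:fixed}, it commutes with $F$.

The weakly compact sets $K_x\cap F'$ are therefore nonempty, and they decrease as $F$ increases. Hence they have a common point. By (b), this point lies in $K_x\cap(M'\cap\CA)$.
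\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:connes}]
By \cite[Theorem~3.1]{Haa87} and Takesaki duality (see the introduction of \cite{Mar25}), a type $\mathrm{III}_1$ factor $M$ with separable predual has trivial bicentralizer for all normal faithful states exactly when $M\subset c(M)$ has the weak Dixmier property. Apply Theorem~\ref{thm:main} with $P=M$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:relative}]
For inclusions with expectation of countably decomposable algebras, \cite[Theorem~D]{Mar25} states that the required identity holds for all $\phi$ exactly when $M\subset c(P)$ has the weak Dixmier property. Apply Theorem~\ref{thm:main}.
\end{proof}

\begin{thebibliography}{OAI26}

\bibitem[Atk76]{Atk76}
G.~Atkinson, \emph{Recurrence of co-cycles and random walks}, J. London Math. Soc. (2) \textbf{13} (1976), 486--488.

\bibitem[Bal92]{Bal92}
K.~Ball, \emph{Markov chains, Riesz transforms and Lipschitz maps}, Geom. Funct. Anal. \textbf{2} (1992), 137--172.

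\bibitem[Con85]{Con85}
A.~Connes, \emph{Factors of type $\mathrm{III}_1$, property $L'_\lambda$ and closure of inner automorphisms}, J. Operator Theory \textbf{14} (1985), 189--211.

\bibitem[Haa75]{Haa75}
U.~Haagerup, \emph{The standard form of von Neumann algebras}, Math. Scand. \textbf{37} (1975), 271--283.

\bibitem[Haa85]{Haa85}
U.~Haagerup, \emph{A new proof of the equivalence of injectivity and hyperfiniteness for factors on a separable Hilbert space}, J. Funct. Anal. \textbf{62} (1985), 160--201.

\bibitem[Haa87]{Haa87}
U.~Haagerup, \emph{Connes' bicentralizer problem and uniqueness of the injective factor of type $\mathrm{III}_1$}, Acta Math. \textbf{158} (1987), 95--148.

\bibitem[HM26]{HM26}
C.~Houdayer and A.~Marrakchi, \emph{The classification of flows on $\mathrm{II}_1$ factors and Connes' bicentralizer problem}, arXiv:2609.11462.

\bibitem[Mar19]{Mar19}
A.~Marrakchi, \emph{On the weak relative Dixmier property}, arXiv:1907.00615.

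\bibitem[Mar25]{Mar25}
A.~Marrakchi, \emph{Kadison's problem for type $\mathrm{III}$ subfactors and the bicentralizer conjecture}, Invent. Math. (2025), arXiv:2308.15163.

\bibitem[OAI26]{OAI26}
OpenAI, \emph{Expected amenable subalgebras preserving core commutants}, preprint (2026), \url{https://github.com/openai/math}.

\bibitem[RD66]{RD66}
B.~Russo and H.~A.~Dye, \emph{A note on unitary operators in C$^*$-algebras}, Duke Math. J. \textbf{33} (1966), 413--416.

\bibitem[Tak72]{Tak72}
M.~Takesaki, \emph{Conditional expectations in von Neumann algebras}, J. Funct. Anal. \textbf{9} (1972), 306--321.

\bibitem[Tak03]{Tak03}
M.~Takesaki, \emph{Theory of operator algebras II}, Springer, Berlin, 2003.

\bibitem[Zho26]{Zho26}
S.~Zhou, \emph{A Poisson boundary solution to Connes' bicentralizer conjecture and Kadison's problem on MASA}, arXiv:2611.24787.

\end{thebibliography}

\end{document}
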